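# Hong's problem on the minimum spectral radius: a solution for all large average degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1993 Hong asked whether a connected graph with the least spectral radius among connected graphs with $n$ vertices and $m$ edges must have maximum and minimum degree differing by at most one. We prove that the answer is yes whenever $m\ge Cn$, where $C$ is an absolute constant, and whenever $m\le 4n/3$. This settles the problem for all but $O(n)$ of the $\Theta(n^2)$ possible values of $m$.

## 1. Introduction

All graphs are simple, and $\lambda(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. Call a connected graph $G$ a *minimizer* if it has the least spectral radius among connected graphs with the same order $n$ and size $m$. The following is Problem 3 of Hong [6], in the form stated in [3] and [8, Problem 5].

**Hong's problem.** Does every minimizer satisfy $\Delta(G)-\delta(G)\le 1$?

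**Previous results.** The answer is classically yes for $m=n-1$ and when $n$ divides $2m$. The following further results are known.

- Simić [14] settled $m=n+1$.
- Kostić, Dražić, Savić and Stanić [7] settled $m=\lfloor n^2/4\rfloor$ and gave computational evidence.
- Cioabă, Gupta and Marques [3] settled $m\ge\binom{n-1}{2}-2$, $m=n^2/4-1$ and $m=n^2/3-1$.
- Liu and Ning [9] determined the minimizers when $m$ is the size of a Turán graph. Their argument also applies when the complement can be a disjoint union of two regular graphs of consecutive degrees. This requires $m\ge n^2/4-O(n)$.
- Ben-Shimon, Eisner and Hoory [2] solved the relaxation to weighted graphs. This answers the question when a connected simple graph attains the relaxed optimum. Simple graphs attain it for $\Theta(n\log n)$ values of $m$, on average over $n$.

**New results.**

**Theorem 1.** There is an absolute constant $C$ such that every minimizer with $m\ge Cn$ satisfies $\Delta-\delta\le1$.

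**Theorem 2.** Every minimizer with $m\le 4n/3$ satisfies $\Delta-\delta\le1$.

The constant $C$ is effective but large. We do not settle the range $4n/3<m<Cn$. In that range Lemma 3 gives $\Delta\le\lambda^2<(2C+1)^2$. So Theorem 1 also shows that $\Delta-\delta$ is bounded by an absolute constant for *every* minimizer.

**Method.** Liu and Ning [9] compare spectral radii by fixing the extremal eigenvalue $\lambda$. They write the relevant quadratic form as a sum of nonnegative terms and balance integer degrees by convexity. For joins, they eliminate one side through its coronal $\mathbf 1^{T}(\lambda-A)^{-1}\mathbf 1$.

Our argument has similar features but is local, so that the minimizer need not be known. We eliminate everything outside a set $W$ of at most five vertices, which leaves a small matrix. If $\Delta-\delta\ge2$, this matrix can be averaged over permutations of $W$ so that the averaged degrees are balanced integers. We then round the average to a connected simple graph, and show that the rounding costs less than the averaging gains.

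Averaging over degree-preserving permutations is used for weighted graphs in [2]. Keeping the Perron ratios fixed while edges move is in the spirit of the labelings of Lu and Man [10].

**Notation.** Throughout, $G=(V,E)$ is a minimizer with degrees $d_i$, average degree $\bar d=2m/n$, spectral radius $\lambda$ and positive Perron vector $x$. Put $t_{ij}=x_j/x_i$, so that
$$\sum_{j\sim i}t_{ij}=\lambda\qquad(i\in V).\tag{1}$$
We write $y(I)=\sum_{i\in I}y_i$, and $\mathbf 1_I$ is the indicator vector of $I$.

## 2. Rewiring

**Lemma 3.** $\bar d\le\lambda<\bar d+1$.

*Proof.* The lower bound is the Rayleigh quotient of $\mathbf 1$. For the upper bound, take a connected graph of order $n$ and size $m$ that minimizes the sum of squared degrees.

Suppose $\deg u\ge\deg v+2$ in this graph. Then $|N(u)\setminus N[v]|\ge2$, so some $z$ in this set is off a fixed shortest $u$–$v$ path. Replacing $uz$ by $vz$ preserves connectivity and lowers the sum, a contradiction. So this graph has maximum degree $\lceil\bar d\,\rceil$, and $\lambda\le\lceil\bar d\,\rceil$. ∎

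Fix a nonempty $W\subseteq V$ and let $H=G-W$. Let $Z$ be the set of vertices outside $W$ that have a neighbor in $W$. For $z\in Z$ put
$$I_z=N(z)\cap W,\qquad \omega_z=x_z/x(I_z).$$

A *rewiring at $W$* is a graph $G'$ on $V$ such that $G'-W=H$, $e(G'[W])=e(G[W])$, and every vertex outside $W$ has as many neighbors in $W$ as it has in $G$. Thus $G'$ has $m$ edges. Write $J_z=N_{G'}(z)\cap W$, and define
$$M(G')=A(G'[W])+\sum_{z\in Z}\omega_z\mathbf 1_{J_z}\mathbf 1_{J_z}^{T},$$
$$\mathcal E_{G'}(y)=\sum_{ij\in E(H)}x_ix_j\Big(\frac{y_i}{x_i}-\frac{y_j}{x_j}\Big)^2+\sum_{z\in Z}\frac{\big(y_z-\omega_z\,y(J_z)\big)^2}{\omega_z}\ \ge 0 .$$
The quantities $\lambda$, $x$ and $\omega_z$ always refer to $G$.

**Lemma 4.** For every rewiring $G'$ at $W$ and every $y\in\mathbb R^V$,
$$y^{T}(\lambda-A(G'))y=y_W^{T}(\lambda-M(G'))y_W+\mathcal E_{G'}(y).\tag{2}$$
If $G'$ is connected, then (2) is nonpositive for some $y$ with $y_W\ne0$.

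*Proof.* Expand the right side. For $z\notin W$, the coefficient of $y_z^2$ is $\lambda$, by (1). The terms $\omega_z\,y(J_z)^2$ cancel. What remains is $\lambda\|y_W\|^2$ and a term $-2y_iy_j$ for each edge $ij$ of $G'$. This proves (2).

If $G'$ is connected, then $\lambda(G')\ge\lambda$, and we may take $y$ to be its Perron vector. ∎

Minimizing (2) over the coordinates outside $W$ gives a matrix version of a coronal bound. We keep the remainder $\mathcal E_{G'}$ because it will absorb rounding errors.

The matrix $M=M(G)$ is symmetric and nonnegative, and $Mx_W=\lambda x_W$. Hence, for $w\in\mathbb R^W$,
$$Q(w):=w^{T}(\lambda-M)w=\sum_{\{i,j\}\subseteq W}M_{ij}\,t_{ij}\,(w_i-t_{ji}w_j)^2.\tag{3}$$
The sum is over unordered pairs of distinct vertices, and each summand is symmetric in $i$ and $j$.

We first take $W$ to be an edge. Let $ab\in E$ with $\rho=x_a/x_b>1$. Put
$$S=N(a)\setminus N[b],\qquad T=N(b)\setminus N[a],$$
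$$\kappa=\frac{x(N(a)\cap N(b))}{x_a+x_b},\qquad \gamma=(1+\kappa)(\rho-1/\rho).$$
Let $L_a=\sum_{z\in S}t_{az}$ and $L_b=\sum_{z\in T}t_{bz}$. For $W=\{a,b\}$ we have
$$M=\begin{pmatrix}L_a+\kappa&1+\kappa\\1+\kappa&L_b+\kappa\end{pmatrix}.$$
The equation $Mx_W=\lambda x_W$ gives
$$\lambda=L_a+\kappa+(1+\kappa)/\rho,\qquad L_a-L_b=\gamma>0.\tag{4}$$
In particular, $S\neq\emptyset$.

**Lemma 5.** For every $z\in S$ we have $t_{az}\ge\gamma$. For all $z\in S$ and $z'\in T$ we have $t_{az}-t_{bz'}\notin(0,\gamma)$.

*Proof.* Either replace $az$ by $bz$ and put $\varepsilon=t_{az}$, or replace $az,bz'$ by $bz,az'$ and put $\varepsilon=t_{az}-t_{bz'}$. The result is a rewiring $G'$, and it is connected because $ab$ is still an edge.

The matrix $M(G')$ has the same trace and off-diagonal entry as $M$. The difference of its diagonal entries is $\gamma-2\varepsilon$ instead of $\gamma$. If $0<\varepsilon<\gamma$, its largest eigenvalue is therefore less than $\lambda$. This contradicts Lemma 4. ∎

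## 3. Proof of Theorem 2

For $m=n-1$ and $m=n$ the minimizers are the path and the cycle. So let $k=m-n$ with $1\le k\le n/3$.

Take a cycle of length $n-k\ge2k$, and join $k$ new vertices to disjoint pairs of its vertices. This graph is connected, with order $n$ and size $m$. Let $y$ be $1$ on the cycle and $\sqrt3-1$ elsewhere. Then $Ay\le(1+\sqrt3)y$ entrywise, so
$$\lambda\le1+\sqrt3<2\sqrt2 .$$

Suppose $G$ has a vertex $a$ with $d_a\ge4$. Let $b$ be a neighbor of $a$ with $x_b$ smallest, and put $t=t_{ab}$. By (1), $t\le\lambda/4<1/\sqrt2$.

Let $j$ be the number of common neighbors of $a$ and $b$. Then $\kappa\ge jt/(1+t)$, so $\gamma\ge 1/t+j-(j+1)t$. By (1) and Lemma 5,
$$\lambda\ge(j+1)t+|S|\gamma,\qquad\text{where } |S|\ge\max\{1,3-j\}.$$
Each value of $j$ gives a contradiction:

- if $j=0$, then $\lambda\ge3/t-2t>2\sqrt2$;
- if $j=1$, then $\lambda\ge2/t+2-2t>3$;
- if $j\ge2$, then $\lambda\ge1/t+j>3$.

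Hence $\Delta\le3$. A minimizer with $m\ge n$ has no vertex of degree one [3, Lemma 3.2], so $\delta\ge2$. ∎

## 4. Preparations for Theorem 1

From now on, suppose that $\Delta-\delta\ge2$ and that $\bar d$ exceeds a sufficiently large absolute constant. Then $\lambda$ and $n$ are large too. All constants in $O(\cdot)$ are absolute, and $c$ denotes a positive absolute constant that may change from line to line.

### 4.1. The steepest edge

Let $r=\max_{i\sim j}t_{ij}$. Since $G$ is not regular, $r>1$.

**Lemma 6.** We have $r<3\lambda^{1/3}$. Moreover, some edge $ab$ satisfies $x_a/x_b=r$ and $d_a>d_b$.

*Proof.* Put $k=\lfloor\lambda^{2/3}/2\rfloor$ and $\sigma=\lambda/(k+\frac12)$. For large $\lambda$ we have $2<\sigma<3\lambda^{1/3}$ and $\sigma^2>2(k+1)$.

Suppose $r\ge\sigma$. Among the edges $ab$ with $\rho=x_a/x_b\ge\sigma$, choose one with $x_a$ largest. By this choice and Lemma 5,
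$$(1+\kappa)(\sigma-1/\sigma)\le t_{az}<\sigma\qquad(z\in S).$$
Since $S\ne\emptyset$, we get $1+\kappa<\sigma^2/(\sigma^2-1)$. Hence $\kappa+(1+\kappa)/\rho<1/(\sigma-1)<1$, and (4) gives
$$|S|(\sigma-1/\sigma)<(k+\tfrac12)\sigma<|S|\sigma+1.$$
The right inequality forces $|S|\ge k+1$. The left one then gives $\sigma^2<2(k+1)$, a contradiction. So $r<\sigma<3\lambda^{1/3}$.

Next, among the edges $ab$ with $x_a/x_b=r$, choose one with $x_a$ largest. Then $t_{az}<r$ for all $z\in S$. Suppose $d_a\le d_b$, that is, $|S|\le|T|$. Since $L_a>L_b$, there are $z\in S$ and $z'\in T$ with $t_{az}>t_{bz'}$. Then
$$0<t_{az}-t_{bz'}<r-1/r\le\gamma,$$
contrary to Lemma 5. ∎

Fix such an edge $ab$. Form $W_0$ from $\{a,b\}$ by adding a vertex of degree $\Delta$ if $d_a<\Delta$, and a vertex of degree $\delta$ if $d_b>\delta$. Then $2\le|W_0|\le4$. Since $d_a>d_b$, the set $W_0$ contains exactly one vertex $u$ of degree $\Delta$ and exactly one vertex $v$ of degree $\delta$.

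### 4.2. A well-connected vertex

For a subgraph $F$ of $G$, orient its edges arbitrarily and define $\nabla_F:\mathbb R^{V(F)}\to\mathbb R^{E(F)}$ by
$$(\nabla_Fy)_{ij}=\sqrt{x_ix_j}\,\Big(\frac{y_i}{x_i}-\frac{y_j}{x_j}\Big).$$
Let $P_F$ be the orthogonal projection onto the range of $\nabla_F$, and put $p_F(e)=\|P_F\mathbf 1_e\|^2$. Then
$$\sum_{e\in E(F)}p_F(e)=\operatorname{rank}\nabla_F\le n,\qquad p_F(e)=\max_{\nabla_Fy\ne0}\frac{(\nabla_Fy)_e^2}{\|\nabla_Fy\|^2}.\tag{5}$$
In electrical terms, the first identity is Foster's theorem [5].

**Lemma 7.** There is a vertex $h\notin W_0$ with the following properties.

1. $1/7\le t_{hz}\le7$ for every neighbor $z$ of $h$.
2. If $F$ is obtained from $G-W_0$ by deleting any set of edges at $h$, then $\sum_{e\in E(F),\,e\ni h}p_F(e)\le5$.

*Proof.* Let $F_0=G-W_0$. For $h\notin W_0$ consider
$$\sum_{z\sim h}(t_{hz}+t_{hz}^{-1}-2)+\sum_{e\in E(F_0),\,e\ni h}p_{F_0}(e).$$
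All terms are nonnegative. By (1), (5) and Lemma 3, the total over all $h\notin W_0$ is at most $2n(\lambda-\bar d)+2n<4n$. So for some $h$ this expression is at most $4n/(n-4)\le5$. This gives property 1, and property 2 for $F=F_0$.

Deleting edges at $h$ does not increase the rank. By the second formula in (5), it does not decrease $p(e)$ for any remaining edge $e$. The sum in property 2 equals the rank minus the sum over edges not at $h$, so it does not increase. ∎

Fix this $h$ and put $W=W_0\cup\{h\}$, so that $3\le|W|\le5$. The notation of Section 2 now refers to this $W$.

### 4.3. A random permutation that balances the degrees

The next lemma is where $\Delta-\delta\ge2$ is essential.

**Lemma 8.** There are a vertex $h^*\in W_0$ and a random permutation $\pi$ of $W$ with the following properties.

1. The numbers $d'_j=\mathbb E\,d_{\pi^{-1}(j)}$, for $j\in W$, are integers, and any two differ by at most one.
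2. Every permutation that sends $h$ or $h^*$ to $h$ has probability at least $1/600$.

We call the permutations in property 2 *admissible*.

*Proof.* Let $\mathbf d=(d_i)_{i\in W}$, and let $\mu$ be the mean of its entries.

Suppose first that $\mu<\delta+1$, so that $\sum_{i\in W}(d_i-\delta-1)<0$. In this sum, $v$ contributes $-1$, $u$ contributes at least $1$, $h$ contributes at least $-1$, and all other terms are nonnegative. Hence $d_h=\delta$ and the sum equals $-1$.

Take $h^*=v$, and let $\pi$ be uniform on the admissible permutations. Then $d'_h=\delta$. The other $d'_j$ are equal by symmetry, so they all equal $\delta+1$. The case $\mu>\Delta-1$ is symmetric, with $h^*=u$.

Now suppose $\delta+1\le\mu\le\Delta-1$. Let $\mathbf d'$ have entries in $\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ and the same sum as $\mathbf d$. Sort both vectors decreasingly and consider the differences $d_{(l)}-d'_{(l)}$.

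These differences sum to zero, the first is positive, and the last is negative. No negative difference precedes a positive one, since two entries of $\mathbf d'$ would then differ by at least two. So every nonempty proper initial sum of the differences is at least $1$.

The entries of $\mathbf d'-\mu\mathbf 1$ are less than $1$, and $|W|\le5$. It follows that $\mathbf d$ majorizes
$$\mathbf d''=\mathbf d'+\tfrac14(\mathbf d'-\mu\mathbf 1).$$
By Rado's theorem [13], a vector majorized by $\mathbf d$ is a convex combination of permutations of $\mathbf d$. Also $\mathbf d'=\frac45\mathbf d''+\frac15\mu\mathbf 1$.

So let $\pi$ follow the distribution representing $\mathbf d''$ with probability $4/5$, and be uniform with probability $1/5$. Every permutation then has probability at least $1/(5\cdot5!)=1/600$, and any $h^*$ will do. ∎

Property 2 implies that $\mathbb P(\pi(h)=j)\ge1/600$ for every $j\in W$. We need one more consequence. Write $\operatorname{osc}(w)=\max_i w_i-\min_i w_i$.

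**Lemma 9.** For all $i\in W_0$, $\beta\ge0$ and $w\in\mathbb R^W$,
$$\mathbb E\,(w_{\pi(h)}-\beta w_{\pi(i)})^2\ge\operatorname{osc}(w)^2/9600 .$$

*Proof.* Let $\varepsilon$ be the maximum of $|w_{\pi(h)}-\beta w_{\pi(i)}|$ over admissible permutations. The expectation is at least $\varepsilon^2/600$. So it suffices to show that $|w_j-w_h|\le2\varepsilon$ for each $j\in W_0$.

If $i\ne h^*$, choose $l\in W_0\setminus\{j\}$. There are admissible permutations sending $(h,i)$ to $(h,l)$ and to $(j,l)$. Subtracting the two expressions gives the claim.

If $i=h^*$, there are admissible permutations sending $(h,i)$ to $(h,j)$ and to $(j,h)$. Subtracting gives $(1+\beta)|w_j-w_h|\le2\varepsilon$. ∎

### 4.4. A rounding lemma

The following is a simple combination of Beck–Fiala rounding [4] with a martingale. See Bansal [1] for much more general results of this type.

**Lemma 10.** Let $\pi$ be a random element of a finite set $\Omega$. For each $z$ in a finite set, let $f_z:\Omega\to[-1,1]^D$, and let $g_z$ map $\Omega$ into a fixed Euclidean space. Then there are elements $\pi_z\in\Omega$ with
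$$\Big\|\sum_z\big(f_z(\pi_z)-\mathbb Ef_z(\pi)\big)\Big\|_\infty\le2D,$$
$$\Big\|\sum_z\big(g_z(\pi_z)-\mathbb Eg_z(\pi)\big)\Big\|^2\le(D+1)\sum_z\mathbb E\|g_z(\pi)\|^2 .$$

*Proof.* Extend $f_z$ and $g_z$ linearly to $\mathbb R^\Omega$. We maintain probability vectors $q_z$, each initially equal to the law of $\pi$.

While at least $D+1$ of the $q_z$ are not point masses, choose $D+1$ such indices. For each, choose a nonzero vector $\eta_z$ with sum zero, supported in the support of $q_z$. There is a nontrivial relation $\sum_z\alpha_zf_z(\eta_z)=0$.

The vectors $q_z+s\alpha_z\eta_z$ are all probability vectors exactly when $s$ lies in a compact interval with $0$ in its interior. Move to a random endpoint of this interval, chosen so that $\mathbb Es=0$. This preserves $\sum_zf_z(q_z)$ and reduces the total size of the supports.

When at most $D$ of the $q_z$ are not point masses, sample each $\pi_z$ from $q_z$ and replace $q_z$ by the point mass at $\pi_z$. The first inequality then holds for every outcome.

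Each $q_z$ is a martingale, so $\pi_z$ has the law of $\pi$. Each step changes at most $D+1$ of the martingales $g_z(q_z)$. Orthogonality of martingale increments, with Cauchy–Schwarz in each step, gives
$$\mathbb E\Big\|\sum_z\big(g_z(\pi_z)-\mathbb Eg_z(\pi)\big)\Big\|^2\le(D+1)\sum_z\mathbb E\big\|g_z(\pi_z)-\mathbb Eg_z(\pi)\big\|^2 .$$
So the second inequality holds for some outcome. ∎

## 5. Proof of Theorem 1

We construct a connected rewiring at $W$ that contradicts Lemma 4.

### Step 1. The new graph

Let $Z_0=\{z\in Z:I_z=\{h\}\}$. Let $F$ consist of $H$, the vertex $h$, and the edges $zh$ with $z\in Z_0$, oriented towards $h$. Write $P=P_F$.

Put $\tau_z=\omega_z|I_z|$. This is $x_z$ divided by the mean of $x$ on $I_z$, so $1/r\le\tau_z\le r$. Hence $\omega_z\le r$ and $|\tau_z-1|\le r-1$.

For $z\in Z$ and $J\subseteq W$ with $|J|=|I_z|$, define
$$f_z(J)=\Big(\mathbf 1_J\mathbf 1_J^{T},\ \ \frac{\omega_z}{r}\mathbf 1_J\mathbf 1_J^{T},\ \ \frac{\tau_z-1}{r-1}\mathbf 1_J,\ \ [z\in Z_0]\,\mathbf 1_J\Big),$$
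where $[z\in Z_0]$ is $1$ if $z\in Z_0$ and $0$ otherwise. This vector has at most $60$ coordinates, all in $[-1,1]$. Also define the matrices
$$g_z(J)=\sqrt{t_{hz}}\,(P\mathbf 1_{zh})\mathbf 1_J^{T}\quad(z\in Z_0),\qquad g_z(J)=0\quad(z\notin Z_0),$$
with the Frobenius norm. The norm of $g_z(J)$ does not depend on $J$, and Lemma 7 gives $\sum_z\|g_z\|^2\le35$.

Apply Lemma 10 to the maps $\pi\mapsto f_z(\pi(I_z))$ and $\pi\mapsto g_z(\pi(I_z))$. We obtain sets $J_z\subseteq W$ with $|J_z|=|I_z|$ such that
$$\sum_z\big(f_z(J_z)-\mathbb Ef_z(\pi(I_z))\big)=O(1),\qquad \sum_z\big(g_z(J_z)-\mathbb Eg_z(\pi(I_z))\big)=O(1).\tag{6}$$

Join each $z\in Z$ to $J_z$ instead of $I_z$. By the diagonal of the first component of $f_z$, each $j\in W$ now has degree $d'_j+O(1)$. The degree sum on $W$ is exactly $\sum_jd'_j$.

We now make the degrees exact. Suppose $j\in W$ has degree above $d'_j$ and $l\in W$ has degree below $d'_l$. Then
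$$\deg j\ge d'_j+1\ge d'_l>\deg l,$$
so there is a vertex $z\in N(j)\setminus N[l]$, possibly in $W$. Replace $zj$ by $zl$. The result is again a rewiring at $W$, and at most one of the sets $J_z$ has changed.

After $O(1)$ such moves we reach a rewiring $G'$ for which (6) still holds and
$$\deg_{G'}(j)=d'_j\qquad(j\in W).\tag{7}$$

### Step 2. The rounding error

Let $\Pi$ be the permutation matrix with $\Pi\mathbf 1_I=\mathbf 1_{\pi(I)}$. Put
$$\overline M=\mathbb E\,[\Pi M\Pi^{T}],\qquad R=M(G')-\overline M .$$
By (6) for the second component of $f_z$, all entries of $R$ are $O(r)$.

For the row sums we need a bound proportional to $r-1$. By (7) and the definition of $d'_j$,
$$M(G')\mathbf 1=\mathbf d'+\sum_z(\tau_z-1)\mathbf 1_{J_z},\qquad \overline M\mathbf 1=\mathbf d'+\sum_z(\tau_z-1)\,\mathbb E\mathbf 1_{\pi(I_z)} .$$
So (6) for the third component gives $R\mathbf 1=O(r-1)$. Also $\mathbf 1^{T}R\mathbf 1=0$, because $|J_z|=|I_z|$.

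For any $y\in\mathbb R^V$, put
$$w=y_W,\qquad s=\mathbb E\,w_{\pi(h)},\qquad \xi=w-s\mathbf 1,\qquad\theta=\operatorname{osc}(w).$$
Then $\theta/2\le\|\xi\|_\infty\le\theta$ and $w^{T}Rw=2s\,\xi^{T}R\mathbf 1+\xi^{T}R\xi$. Hence, for an absolute constant $K$,
$$|w^{T}Rw|\le K(r-1)|s|\theta+Kr\theta^2.\tag{8}$$
By (2),
$$y^{T}(\lambda-A(G'))y=\Phi(y)-w^{T}Rw,\qquad\text{where }\ \Phi(y)=\mathbb E\,Q(w\circ\pi)+\mathcal E_{G'}(y).\tag{9}$$
Both terms of $\Phi$ are nonnegative. We now bound $\Phi$ from below in two ways.

### Step 3. The gain from the steepest edge

Keep only the pair $\{a,b\}$ in (3), and note that $M_{ab}\ge1$. This gives
$$Q(w\circ\pi)\ge\frac1r\,(w_{\pi(a)}-rw_{\pi(b)})^2 .$$
The expression in parentheses differs from $-(r-1)s$ by at most $2r\theta$. Since $(\alpha+\beta)^2\ge\alpha^2/2-\beta^2$, we obtain
$$\Phi(y)\ge\frac{(r-1)^2}{2r}s^2-4r\theta^2.\tag{10}$$

### Step 4. Controlling the oscillation

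**Claim.** The graph $G'$ is connected, and for every $y$,
$$\Phi(y)\ge\frac{c\lambda}{r}\,\theta^2.\tag{11}$$

Every component of $H$ has a neighbor in $W$ in $G'$. So for connectivity it suffices to show that $W$ lies in one component of $G'$.

By (1) and Lemma 7, $d_h\ge\lambda/7$. Thus, in $G$, the vertex $h$ has at least $\lambda/8$ neighbors outside $W$. There are two cases.

**Case 1: $|Z_0|\ge\lambda/16$.** For $z\in Z_0$ write $J_z=\{j(z)\}$, and note that $\omega_z=t_{hz}$. Let $\mathcal E_0(y)$ be the part of $\mathcal E_{G'}(y)$ that comes from the edges of $H$ and the vertices of $Z_0$.

Define $\tilde y\in\mathbb R^{V(F)}$ by $\tilde y=y$ on $H$ and $\tilde y_h=s$. Put
$$\varphi=\sum_{z\in Z_0}\sqrt{t_{hz}}\;\xi_{j(z)}\mathbf 1_{zh}\in\mathbb R^{E(F)} .$$
Since $(\nabla_F\tilde y)_{zh}=(y_z-t_{hz}s)/\sqrt{t_{hz}}$, we have
$$\mathcal E_0(y)=\|\nabla_F\tilde y-\varphi\|^2\ge\|\varphi\|^2-\|P\varphi\|^2 .$$

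By (6) for the fourth component, each $j\in W$ equals $j(z)$ for at least $|Z_0|/600-O(1)$ vertices $z\in Z_0$. As $t_{hz}\ge1/7$, this gives $\|\varphi\|^2\ge c\lambda\theta^2$.

Next, $P\varphi=\sum_zg_z(J_z)\xi$. We have $\mathbb E\,g_z(\pi(I_z))\xi=0$ for every $z$, because $\mathbb E\,\xi_{\pi(h)}=0$. So (6) gives $\|P\varphi\|=O(\theta)$. For large $\lambda$ it follows that
$$\mathcal E_0(y)\ge c\lambda\theta^2,\tag{12}$$
which implies (11).

Suppose a component $U$ of $G'$ contains some but not all of $W$. Let $y$ equal $x$ on $U\setminus W$, the constant $x_h$ on $U\cap W$, and $0$ outside $U$. Then $\mathcal E_0(y)=0$ and $\theta=x_h>0$, contradicting (12). So $G'$ is connected.

**Case 2: $|Z_0|<\lambda/16$.** At least $\lambda/16$ vertices $z$ satisfy $h\in I_z\ne\{h\}$. Assign each such $z$ to a vertex of $I_z\setminus\{h\}$ with the largest Perron entry. Some $i\in W_0$ is assigned a set $Z_1$ of at least $\lambda/64$ vertices.

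For $z\in Z_1$ we have $x_h\le7x_z\le7rx_i$, so $x(I_z)\le x_h+4x_i\le11rx_i$. Therefore
$$M_{hi}\,t_{hi}\ge\sum_{z\in Z_1}t_{hz}\frac{x_i}{x(I_z)}\ge\frac{|Z_1|}{77r}\ge\frac{c\lambda}{r}.$$
Keeping only the pair $\{h,i\}$ in (3) and applying Lemma 9 gives (11).

For each $l\in W_0$, some admissible permutation sends $(h,i)$ to $(h,l)$. By (6) for the first component, $h$ and $l$ have at least $|Z_1|/600-O(1)>0$ common neighbors in $G'$. So $G'$ is connected, and the Claim is proved.

### Step 5. Conclusion

Averaging (10) and (11) gives
$$\Phi(y)\ge\frac{(r-1)^2}{4r}s^2+\Big(\frac{c\lambda}{2r}-2r\Big)\theta^2 .$$
By the inequality of arithmetic and geometric means,
$$K(r-1)|s|\theta\le\frac{(r-1)^2}{8r}s^2+2K^2r\theta^2 .$$
Substituting these into (8) and (9), we obtain
$$y^{T}(\lambda-A(G'))y\ge\frac{(r-1)^2}{8r}s^2+\Big(\frac{c\lambda}{2r}-(2+K+2K^2)\,r\Big)\theta^2 .$$

We have $r>1$, and $r^2<9\lambda^{2/3}$ by Lemma 6. So both coefficients are positive once $\lambda$ exceeds an absolute constant. If $y_W\ne0$, then $s$ and $\theta$ are not both zero, and the form is strictly positive. Since $G'$ is connected, this contradicts Lemma 4.

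Thus a minimizer with $\Delta-\delta\ge2$ has average degree bounded by an absolute constant. This proves Theorem 1. ∎

For background on coronals see [12], and on majorization see [11].

## References

1. N. Bansal, On a generalization of iterated and randomized rounding, arXiv:1811.01597.
2. S. Ben-Shimon, I. Eisner and S. Hoory, A new lower bound on the spectral radius of graphs with prescribed average degree, arXiv:2607.17895.
3. S. M. Cioabă, V. Gupta and C. Marques, On the minimum spectral radius of connected graphs of given order and size, arXiv:2405.15046.
4. J. Beck and T. Fiala, "Integer-making" theorems, *Discrete Appl. Math.* 3 (1981), 1–8.
5. R. M. Foster, The average impedance of an electrical network, in *Reissner Anniversary Volume*, 1949, 333–340.
6. Y. Hong, Bounds of eigenvalues of graphs, *Discrete Math.* 123 (1993), 65–74.
7. K. Kostić, Z. Dražić, A. Savić and Z. Stanić, Variable neighbourhood search for connected graphs of fixed order and size with minimal spectral radius, *Kuwait J. Sci.* (2024), doi:10.1016/j.kjs.2023.10.009.
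8. L. Liu and B. Ning, Unsolved problems in spectral graph theory, arXiv:2305.10290.
9. L. Liu and B. Ning, On spectral Turán theorems: confirming a conjecture of Guiduli and two problems of Nikiforov, arXiv:2605.05048.
10. L. Lu and S. Man, Connected hypergraphs with small spectral radius, *Linear Algebra Appl.* 509 (2016), 206–227.
11. A. W. Marshall, I. Olkin and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed., Springer, 2011.
12. C. McLeman and E. McNicholas, Spectra of coronae, *Linear Algebra Appl.* 435 (2011), 998–1007.
13. R. Rado, An inequality, *J. London Math. Soc.* 27 (1952), 1–6.
14. S. K. Simić, On the largest eigenvalue of bicyclic graphs, *Publ. Inst. Math. (Beograd)* 46 (1989), 1–6.
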